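\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\imp}{\Rightarrow}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\ECT}{\mathsf{ECT}_0}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Prv}{\mathrm{Pr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Con}{\mathrm{Con}}
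\newcommand{\ThN}{\mathrm{Th}(\mathbb{N})}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\title{Exact Unification and the Admissible Rules of\\ Arithmetic with Markov's Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The propositional rules admissible in Heyting arithmetic with Markov's principle are determined, answering a question from Beklemishev and Visser's list of problems in provability logic. These rules are axiomatized by an explicit calculus, and recognizing them is shown to be decidable and $\mathsf{coNEXP}$-complete. Projective formulas, which account for the admissible rules of Heyting arithmetic itself, are not sufficient here. Instead, following Cabrer and Metcalfe, unifiers are compared by their kernels. The finitely presented Heyting algebras that embed into the Lindenbaum algebra of the theory are characterized, and the theory is shown to have finitary exact type. All results hold both for the full principle and for its primitive recursive form.
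\end{abstract}

\section{Introduction}

Constructive theories that share the same propositional logic may differ in the propositional rules under which they are closed. For Heyting arithmetic $\HA$, these rules are well understood. In this paper we determine them for the extension of $\HA$ by \emph{Markov's principle}
\[
\forall x(B\lor\lnot B)\land\lnot\lnot\exists xB\to\exists xB, \tag{$\MP$}
\]
and for its extension by the weaker schema $\MP_{\mathrm{PR}}$ in which $B$ is primitive recursive.

Let $T$ be an arithmetical theory over intuitionistic logic and let $P$ be a finite set of propositional variables. An \emph{arithmetical substitution} $\si$ assigns a sentence to each variable in $P$, and hence to each formula over $P$. Its \emph{kernel} is
\[
\ker(\si)=\{\f\mid T\vdash\si(\f)\},
\]
and $\si$ is a \emph{$T$-unifier} of a set of formulas $\Ga$ if $\Ga\subseteq\ker(\si)$. A \emph{clause} $\Ga\imp\De$, where $\Ga$ and $\De$ are finite sets of formulas, is \emph{$T$-admissible} if every kernel that includes $\Ga$ meets $\De$. A \emph{rule} is a clause with a single conclusion. A formula $\f$ is \emph{exact in $T$} if some kernel consists precisely of the consequences of $\f$ in intuitionistic propositional logic $\IPC$. In algebraic terms, the admissible clauses describe the universal theory of the Lindenbaum algebra $\mathbf{H}_T$ of sentences of $T$. The exact formulas present those finitely presented Heyting algebras that embed into $\mathbf{H}_T$.

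The study of exact formulas goes back to de Jongh~\cite{dJ82} and to de Jongh and Visser~\cite{dJV96}. Using Ghilardi's description of projective formulas~\cite{Ghi99}, Visser proved that $\HA$ has the same admissible rules as $\IPC$~\cite{Vis99}. These rules are decidable~\cite{Ryb97}, have an explicit basis~\cite{Iem01}, and form a $\mathsf{coNEXP}$-complete set~\cite{Jer07}. A relative form of projectivity also underlies more recent work on the provability logic of $\HA$~\cite{Moj22}.

Much less has been known about $\HA+\MP$. Smory\'nski showed that it has the disjunction property and that its propositional logic is $\IPC$~\cite{Smo73}. Its admissible rules, however, are not those of $\IPC$. The theory proves $\lnot\lnot(R\lor R')\to R\lor R'$ for all $\Sigma_1$ sentences $R$ and $R'$, and this leads to a well-known failure of Harrop's rule. The problem of characterizing the admissible rules of $\HA+\MP$ is posed in~\cite{BV06}, together with the corresponding problem for extended Church's thesis, which we do not treat. To our knowledge, even their decidability has remained open.

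Our approach comes from the work of Cabrer and Metcalfe on exact unification in equational classes~\cite{CM15}. They observed that admissibility depends only on the inclusions between kernels of unifiers. Exact algebras may therefore take the place of projective ones, and it suffices to find finitely many minimal kernels. We apply this idea with $\mathbf{H}_T$ in place of a free algebra. We show that the formulas exact in $\HA+\MP$ are precisely the \emph{Markov formulas}, which are defined by a recursive condition on finite Kripke models and need not be projective (Theorem~\ref{t:exact}). Every finite set of formulas has a finite complete set of unifiers under the kernel preorder (Corollary~\ref{c:type}). From these results we obtain an axiomatization of the admissible clauses (Theorem~\ref{t:adm}) and their complexity (Theorem~\ref{t:complexity}).

Section~\ref{s:prelim} collects the results that we use from the literature. Section~\ref{s:markov} introduces Markov formulas and Section~\ref{s:exact} identifies them with the exact formulas. Admissibility is treated in Section~\ref{s:adm}. Some particular rules are examined in Section~\ref{s:cases}, and remaining questions are listed in Section~\ref{s:concl}.

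\section{Kripke Models and Arithmetic}\label{s:prelim}

Formulas are built using $\land,\lor,\to,\bot$ from a finite set of variables, which is $P$ unless stated otherwise. Empty conjunctions and disjunctions are $\top$ and $\bot$. Between propositional formulas, $\vdash$, ``implies'', and ``equivalent'' refer to $\IPC$. A \emph{theory} is a deductively closed set. It is \emph{prime} if it is consistent and contains a disjunct of each disjunction that it contains. A theory that is maximal among those omitting a given formula is prime.

A \emph{model} is a Kripke model on a finite tree, and $M\models\f$ means that the root of $M$ forces $\f$. Recall that $\f\vdash\p$ iff every model of $\f$ is a model of $\p$. A \emph{valuation} is a set $a\subseteq P$, which we identify with a one-point model. Let
\[
\hat a=\bigwedge_{p\in a}p\land\bigwedge_{p\in P\setminus a}\lnot p.
\]
An \emph{$a$-leaf} is a maximal node with valuation $a$. A node $x$ forces $\lnot\hat a$ iff there is no $a$-leaf $y\ge x$.

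An \emph{extension} of a nonempty finite family of models is any model obtained by adding a new root below their disjoint union. A consistent formula $\f$ is \emph{extendible} if every nonempty finite family of models of $\f$ has an extension that satisfies $\f$.

\begin{thm}[Ghilardi~\cite{Ghi99}]\label{t:ghi}\leavevmode
\begin{enumerate}
\item[(a)] A formula $\chi$ is extendible iff it is projective, that is, iff some substitution $\theta$ of formulas over $P$ satisfies $\vdash\theta(\chi)$ and $\chi\vdash\theta(p)\leftrightarrow p$ for all $p\in P$.
\item[(b)] A rule $\f\imp\p$ over $P$ is admissible in $\IPC$ iff every extendible formula over $P$ that implies $\f$ also implies $\p$.
\end{enumerate}
\end{thm}

We formulate $\HA$ with zero, successor, addition, and multiplication. Its axioms are the induction schema and finitely many universal Horn sentences, the \emph{basic axioms}: the equality axioms, the successor axioms, and the recursion equations. Its classical counterpart is $\PA$. The following convention covers both $\HA+\MP$ and $\HA+\MP_{\mathrm{PR}}$.

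\begin{quote}
\emph{From now on, $T$ is $\HA$ together with a recursively enumerable set of universally closed instances of $\MP$, and $T\vdash\lnot\lnot R\to R$ for every $\Sigma_1$ sentence $R$.}
\end{quote}

We write $D^N$ for the G\"odel--Gentzen negative translation of $D$. It takes classical derivations to intuitionistic ones and theorems of $\PA$ to theorems of $\HA$. For a $\Sigma_1$ formula $R$, we have $\HA\vdash R^N\leftrightarrow\lnot\lnot R$. We also need four standard facts.

\begin{enumerate}
\item[(F1)] Every $\Sigma_1$ sentence is equivalent in $\HA$ to one of the form $\exists\bar x(t=u)$. There is a $\Sigma_1$ formula $\Tr$ such that $\HA\vdash\Tr(\gn R)\leftrightarrow R$ for every $\Sigma_1$ sentence $R$. (These facts hold for $\PA$~\cite{HP93}, and $\PA$ is $\Pi_2$-conservative over $\HA$~\cite{Tro73}.)

\item[(F2)] \emph{Uniform reflection}~\cite{KL68,Tro73}. Let $\Prv$ be the $\Sigma_1$ provability predicate of intuitionistic predicate logic. For each formula $B(\bar x)$,
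\[
\HA\vdash\forall\bar x\,\bigl(\Prv(\gn{B(\dot{\bar x})})\to B(\bar x)\bigr).
\]

\item[(F3)] \emph{Solovay's lemma}~\cite{Sol76}. From a finite tree one can compute $\Sigma_1$ sentences $R_x$, one for each node $x$, with the following property. Let $L_y=\bigwedge_{x\le y}R_x\land\bigwedge_{x\not\le y}\lnot R_x$. Then each theory $\PA+L_y$ is consistent, and $\PA\vdash L_x\to\Con(\PA+L_y)$ whenever $x<y$. (The sentence $R_x$ says that Solovay's function takes some value $\ge x$.)

\item[(F4)] \emph{Arithmetized completeness}~\cite{HP93,Smo73}. If $\M\models\PA+\Con(\PA+D)$, then there are a model $\M'\models\PA+D$ and an embedding of $\M$ into $\M'$, both definable in $\M$.
\end{enumerate}

\section{Markov Formulas}\label{s:markov}

Smory\'nski observed that Kripke models of $\HA+\MP$ can be joined by a new root if the standard model is among them~\cite{Smo73}. This suggests the first half of the next definition. The second half cannot be omitted, as Example~\ref{e:three} will show.

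\begin{defi}\label{d:markov}
Let $a$ be a valuation. A formula $\f$ is \emph{$a$-extendible} if $a\models\f$ and every finite family of models of $\f$ that includes the one-point model $a$ has an extension satisfying $\f$. We call $\f$ a \emph{Markov formula} with \emph{base} $a$ if
\begin{enumerate}
\item[(i)] $\f$ is $a$-extendible, and
\item[(ii)] $\f\land\lnot\hat a$ is equivalent to a finite, possibly empty, disjunction of Markov formulas.
\end{enumerate}
\end{defi}

Each disjunct in (ii) is satisfied by fewer valuations than $\f$. So this is a definition by recursion on the number of satisfying valuations, and inductions on Markov formulas will refer to that number.

If $\f$ is $a$-extendible, then a finite family of models of $\f$ has an extension satisfying $\f$ as soon as one member has an $a$-leaf. Indeed, adding $a$ to such a family changes its extensions only up to bisimulation.

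\begin{lem}\label{l:basic}\leavevmode
\begin{enumerate}
\item[(a)] Every extendible formula is a Markov formula.
\item[(b)] If $\f$ is a Markov formula and $\gamma$ is any formula, then $\f\land\lnot\gamma$ is equivalent to a finite disjunction of Markov formulas.
\end{enumerate}
\end{lem}
\begin{proof}
An extension has no new leaves. Hence it satisfies every negation satisfied by all members of the family.

(a) If $\f$ is extendible, then it is $a$-extendible for any $a\models\f$, and $\f\land\lnot\hat a$ is either inconsistent or extendible. The claim follows by induction on the number of valuations satisfying $\f$.

(b) Let $\f$ have base $a$, and let $\f\land\lnot\hat a$ be equivalent to $\bigvee_i\f_i$ for Markov formulas $\f_i$. By induction, $\delta=\bigvee_i(\f_i\land\lnot\gamma)$ is equivalent to a finite disjunction of Markov formulas. If $a\models\gamma$, then $\lnot\gamma\vdash\lnot\hat a$, so $\f\land\lnot\gamma$ is equivalent to $\delta$. Otherwise, $\f\land\lnot\gamma$ is $a$-extendible and its conjunction with $\lnot\hat a$ is equivalent to $\delta$, so it is itself a Markov formula.
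\end{proof}

An $a$-extendible formula need not be projective, but it is projective relative to its behaviour on models without $a$-leaves.

\begin{lem}\label{l:theta}
If $\f$ is $a$-extendible, then there is a substitution $\theta$ such that
\[
\lnot\hat a\to\f\ \vdash\ \theta(\f)\qquad\text{and}\qquad\f\ \vdash\ \theta(p)\leftrightarrow p\quad\text{for all }p\in P.
\]
\end{lem}
\begin{proof}
Let $\chi=(\lnot\hat a\to\f)\to\f$. Both $\f$ and $\lnot\hat a$ imply $\chi$. As $a\models\f$, the formula $\chi$ is a classical tautology, and so $\vdash\lnot\lnot\chi$.

We claim that $\chi$ is extendible. Consider a nonempty finite family of models of $\chi$. If some member refutes $\lnot\hat a\to\f$, then every extension satisfies $\chi$. Otherwise, all members satisfy $\f$. If one of them has an $a$-leaf, then some extension satisfies $\f$. If none does, then every extension satisfies $\lnot\hat a$. This proves the claim.

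Choose $\theta$ for $\chi$ by Theorem~\ref{t:ghi}(a). The second assertion of the lemma holds because $\f\vdash\chi$. Next, $\chi\vdash\theta(\lnot\hat a)\leftrightarrow\lnot\hat a$. An equivalence between negations follows from its double negation, so $\vdash\theta(\lnot\hat a)\leftrightarrow\lnot\hat a$. Also $\lnot\hat a\vdash\theta(\f)\leftrightarrow\f$, because $\lnot\hat a\vdash\chi$. Hence $\theta(\lnot\hat a\to\f)$ is equivalent to $\lnot\hat a\to\f$, and the first assertion follows from $\vdash\theta(\chi)$.
\end{proof}

We now reduce all Markov formulas to a single family. For a finite set of variables $X$, let
\[
\mu_X=\bigwedge_{Z\subseteq X}\Bigl(\lnot\lnot\bigvee Z\to\bigvee Z\Bigr).
\]
A model satisfies $\mu_X$ iff for every node $x$, some leaf $y\ge x$ forces the same variables of $X$ as $x$. For the forward direction, take for $Z$ the set of variables of $X$ not forced at $x$.

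\begin{prop}\label{p:tau}
For every Markov formula $\f$, there are disjoint finite sets of variables $X$, $Y$ and a substitution $\tau$ from $P$ to formulas over $X\cup Y$ such that for all $\p$ over $P$,
\[
\f\vdash\p\quad\Longleftrightarrow\quad\mu_X\vdash\tau(\p).
\]
\end{prop}
\begin{proof}
We construct $X,Y,\tau$ by induction with the following two properties, which give the two directions of the equivalence.
\begin{enumerate}
\item[(1)] $\mu_X\vdash\tau(\f)$.
\item[(2)] For each $M\models\f$, there is a model $N\models\mu_X$ on the same tree such that, for all $p\in P$, a node forces $\tau(p)$ in $N$ iff it forces $p$ in $M$.
\end{enumerate}
Let $\f$ have base $a$, and let $\f\land\lnot\hat a$ be equivalent to $\f_1\lor\dots\lor\f_r$, where $r\ge0$ and each $\f_i$ is a Markov formula. Choose $X_i,Y_i,\tau_i$ for $\f_i$, with all these sets of variables pairwise disjoint. Using new variables, let
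\[
X=\{s_1,\dots,s_r\}\cup\bigcup_iX_i,\qquad Y=\{q_p\mid p\in P\}\cup\bigcup_iY_i.
\]
Put $e_i=s_i\land\bigwedge_{j\ne i}\lnot s_j$ and $e=\bigvee_ie_i$, and define
\[
\pi(p)=\xi_p\land\bigwedge_i\bigl(e_i\to\tau_i(p)\bigr),\qquad\text{where }
\xi_p=\begin{cases}e\lor q_p\lor\lnot q_p&\text{if }p\in a,\\ e&\text{if }p\notin a.\end{cases}
\]
Note that $e_i\vdash\pi(p)\leftrightarrow\tau_i(p)$. Let $\tau=\pi\circ\theta$, with $\theta$ given by Lemma~\ref{l:theta}.

(1) The formula $\lnot e\to\pi(\hat a)$ is a classical tautology, so $\pi(\lnot\hat a)\vdash\lnot\lnot e$ by Glivenko's theorem. Now $\lnot\lnot e$ implies $\lnot\lnot\bigvee_is_i$, and it implies $\lnot(s_i\land s_j)$ for $i\ne j$. Hence $\mu_X\vdash\lnot\lnot e\to e$. Moreover, $\mu_X$ implies $\mu_{X_i}$, hence $\tau_i(\f_i)$, and hence $\tau_i(\f)$. So $\mu_X\vdash e_i\to\pi(\f)$ for each $i$. Together these facts give $\mu_X\vdash\pi(\lnot\hat a\to\f)$, and therefore $\mu_X\vdash\pi(\theta(\f))$.

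(2) Let $M\models\f$. For each minimal node $y$ forcing $\lnot\hat a$, choose $i$ such that $y$ forces $\f_i$. On the subtree with root $y$, interpret $X_i\cup Y_i$ as provided by (2) for $\f_i$, and make $s_i$ true. Make each $q_p$ true exactly where $p$ is true in $M$. In all remaining cases, let variables be false. This defines a model $N$.

Call a node $x$ \emph{open} if there is an $a$-leaf $z\ge x$ in $M$. Neither an open node nor such a leaf forces any variable of $X$. Every other node lies in one of the chosen subtrees, where $\mu_{X_i}$ holds and the variables of $X\setminus X_i$ are constant. So $N\models\mu_X$.

We check that $\pi(p)$ is forced in $N$ exactly where $p$ is forced in $M$. This holds in each chosen subtree, since the corresponding $e_i$ is true there. Let $x$ be open, so that $x$ does not force $e$. If $x$ forces $p$ in $M$, then $p\in a$ and $x$ forces $q_p$. Also, every node above $x$ that forces $e_i$ forces $\tau_i(p)$. So $x$ forces $\pi(p)$. If $x$ does not force $p$ in $M$, then it does not force $\xi_p$. This is clear for $p\notin a$, and for $p\in a$ the variable $q_p$ is false at $x$ but true at a leaf above $x$.

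Finally, $\theta(p)$ and $p$ are forced at the same nodes of $M$, because $M\models\f$. This gives (2).
\end{proof}

\section{Exact Unification in Arithmetic}\label{s:exact}

We first show that $\mu_X$ is exact in $T$. The construction uses Smory\'nski's method of definable Kripke models~\cite{Smo73}, followed by the diagonal argument familiar from the uniform version of Solovay's theorem (see~\cite{Boo93}).

\begin{lem}\label{l:local}
Let $N\models\mu_X$ be a model over $X\cup Y$, where $X\cap Y=\emptyset$. One can compute from $N$ an arithmetical substitution $\rho_N$ such that
\begin{enumerate}
\item[(a)] for $v\in X$, $\rho_N(v)$ is a finite disjunction of $\Sigma_1$ sentences;
\item[(b)] for $v\in Y$, $\rho_N(v)$ is a finite disjunction of sentences $R\land\lnot R'$ with $R,R'\in\Sigma_1$;
\item[(c)] if $\HA+\MP\vdash\rho_N(\p)$, then $N\models\p$.
\end{enumerate}
\end{lem}
\begin{proof}
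For each node $x$ of $N$ that is not a leaf, add a new leaf $x'$ immediately above $x$. Give it the valuation of some leaf above $x$ that agrees with $x$ on $X$. The resulting model $N^+$ is bisimilar to $N$.

Apply (F3) to the tree of $N$. Starting at the root and using (F4), choose structures $\M_x\models\PA+L_x$ for $x\in N$ so that, for each child $y$ of $x$, both $\M_y$ and an embedding $\M_x\to\M_y$ are definable in $\M_x$. Put $\M_{x'}=\M_x$, with the identity embedding. This gives a first-order Kripke model $\mathfrak K$ on the tree of $N^+$, which clearly forces the basic axioms.

As the tree is finite, for each formula $B$ and node $z$ the set of tuples $\bar m$ such that $z$ forces $B(\bar m)$ is definable in $\M_z$. Induction in $\M_z$ therefore shows that $\mathfrak K$ forces the induction schema. Suppose next that $z$ forces $\forall x(B\lor\lnot B)$ and $\lnot\lnot\exists xB$, with parameters in $\M_z$. Either $z$ or $z'$ is a leaf with structure $\M_z$. This leaf forces $B(m)$ for some $m\in\M_z$. So $z$ does not force $\lnot B(m)$, and hence it forces $B(m)$. Thus $\mathfrak K$ is a model of $\HA+\MP$.

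By (F1), a node forces a $\Sigma_1$ sentence iff its structure satisfies that sentence. So for $x\in N$, the sentence $R_x$ is forced exactly at the nodes $\ge x$ of $N^+$. For a new leaf $x'$, the sentence $R_{x'}=R_x\land\lnot\bigvee\{R_y\mid y\in N,\ y>x\}$ is forced exactly at $x'$. Define
\[
\rho_N(v)=\begin{cases}\bigvee\{R_x\mid x\in N\text{ forces }v\}&\text{if }v\in X,\\[2pt]
\bigvee\{R_z\mid z\in N^+\text{ forces }v\}&\text{if }v\in Y.\end{cases}
\]
Then (a) holds, and so does (b) after writing $R_x$ as $R_x\land\lnot(0=1)$. Since $x$ and $x'$ agree on $X$, each $\rho_N(v)$ is forced in $\mathfrak K$ exactly where $v$ is forced in $N^+$. This gives (c).
\end{proof}

\begin{prop}\label{p:rho}
For disjoint finite sets $X$ and $Y$, there is an arithmetical substitution $\rho$ on $X\cup Y$ such that $\rho(v)$ is $\Sigma_1$ for $v\in X$ and $\ker(\rho)=\{\p\mid\mu_X\vdash\p\}$. Hence every Markov formula is exact in $T$.
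\end{prop}
\begin{proof}
Code a substitution $\rho_N$ by the finite set of triples $(v,\gn R,\gn{R'})$ that lists the disjuncts of each $\rho_N(v)$, taking $R'$ to be $0=1$ when $v\in X$. For a program $d$, let $\mathrm{Out}_d(c)$ be the standard $\Sigma_1$ formula saying that $d$ halts with output $c$. For $v\in Y$, put
\[
\rho^d(v)=\exists c\,\exists y\,\exists z\,\bigl(\mathrm{Out}_d(c)\land(v,y,z)\in c\land\Tr(y)\land\lnot\Tr(z)\bigr).
\]
For $v\in X$, omit the last conjunct, so that $\rho^d(v)$ is $\Sigma_1$.

By the recursion theorem, there is a program $d$ that behaves as follows. It searches for a formula $\p$, a $T$-proof of $\rho^d(\p)$, and a model $N\models\mu_X$ refuting $\p$. If it finds them, it outputs the code of $\rho_N$. Let $\rho=\rho^d$.

Suppose that the search succeeds. Then $\HA$ proves that the code of $\rho_N$ is the unique output of $d$, so $\HA\vdash\rho(v)\leftrightarrow\rho_N(v)$ for all $v$. Hence $T\vdash\rho_N(\p)$, contradicting Lemma~\ref{l:local}(c). So the search fails, and every member of $\ker(\rho)$ follows from $\mu_X$. Conversely, $\mu_X\in\ker(\rho)$ by our assumption on $T$.

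For a Markov formula $\f$, choose $X,Y,\tau$ by Proposition~\ref{p:tau}. Then $\ker(\rho\circ\tau)=\{\p\mid\f\vdash\p\}$.
\end{proof}

For the converse, we need closure properties of arbitrary kernels. Let $U$ be a maximal intuitionistically consistent set of sentences extending $T$. Then $U$ contains $D$ or $\lnot D$ for each sentence $D$, although it need not be classically consistent. Put
\[
T_U=T+\{R\in U\mid R\text{ is a }\Sigma_1\text{ sentence}\}.
\]
The next proof uses the Aczel slash inside a model of $\PA$. Formalized arguments of this kind, and the idea of adjoining $\Sigma_1$ sentences, are used for $\HA$ in Visser's work on preservativity~\cite{Vis02}. The additional hypothesis $A\in U$ is what allows us to handle $\MP$.

\begin{lem}\label{l:slash}
Let $0\le r\le s$, let $E_1,\dots,E_s,F_1,\dots,F_r$ be sentences, and suppose that $A=\bigwedge_{i=1}^r(E_i\to F_i)$ belongs to $U$. If $T_U\vdash A\to\bigvee_{i=r+1}^sE_i$, then $T_U\vdash A\to E_i$ for some $i\in\{1,\dots,s\}$.
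\end{lem}
\begin{proof}
The set $\{D\mid D^N\in U\}$ includes $\PA$ and is classically consistent. Let $\M$ be a model of it. A $\Sigma_1$ sentence holds in $\M$ iff it belongs to $U$.

By (F1), $\bigvee_{i>r}E_i$ is derivable from $A$, a finite set $T_0$ of axioms of $T$ that includes the basic axioms, and finitely many sentences $\exists\bar x(t=u)$ true in $\M$. Write $\Box B(\bar x)$ for the $\Sigma_1$ formula
\[
\Prv\Bigl(\gn{\textstyle\bigwedge T_0\land A\to B(\dot{\bar x})}\Bigr).
\]
If $\M\models\Box E_i$ for some $i$, then $\Box E_i$ belongs to $T_U$, and (F2) gives $T_U\vdash A\to E_i$. So suppose for a contradiction that $\M\models\lnot\Box E_i$ for all $i\le s$.

First we show that for every formula $B(x,\bar y)$,
\begin{equation}\label{eq:omega}
\M\models\forall\bar y\,\lnot\bigl(\forall x\,\Box\lnot B(x,\bar y)\ \land\ \Box\lnot\lnot\exists xB(x,\bar y)\bigr).
\end{equation}
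As $T_0\cup\{A\}\subseteq U$, fact (F2) shows that $U$ contains the universal closure of $\Box C\to C$ for each $C$. Hence it also contains the universal closure of $\lnot\lnot\Box\lnot C\to\lnot C$. The negative translation of the sentence in \eqref{eq:omega} is equivalent in $\HA$ to the result of replacing both occurrences of $\Box$ by $\lnot\lnot\Box$. It therefore belongs to $U$, since $\forall x\lnot B$ and $\lnot\lnot\exists xB$ are contradictory. This proves \eqref{eq:omega}.

Now consider standard formulas with parameters from $\M$ and no other free variables. Call such a formula $B$ \emph{boxed} if $\M\models\Box B$. The boxed formulas include $T_0$ and $A$ and are closed under intuitionistic consequence. They also include the equations true in $\M$, since $\PA$ proves that true numerical equations follow from the basic axioms. Define the \emph{slashed} formulas inductively:
\begin{itemize}
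\item an equation is slashed iff it holds in $\M$, and $\bot$ is not slashed;
\item $B\land C$ is slashed iff both $B$ and $C$ are, and $B\lor C$ iff at least one of them is;
\item $B\to C$ is slashed iff it is boxed and, if $B$ is slashed, so is $C$;
\item $\exists xB$ is slashed iff $B(m)$ is slashed for some $m\in\M$;
\item $\forall xB$ is slashed iff it is boxed and $B(m)$ is slashed for all $m\in\M$.
\end{itemize}
Three facts follow by induction on formulas. Slashed formulas are boxed. Replacing a closed term by its value does not affect being slashed. For each $B(\bar x)$, the set of $\bar m$ such that $B(\bar m)$ is slashed is definable in $\M$.

The slashed formulas are closed under intuitionistic consequence. This is proved by induction on natural deduction derivations, for all assignments of parameters. In the introduction rules for $\to$ and $\forall$, the conclusion is boxed because it follows from the open assumptions, which are slashed and hence boxed. The remaining verifications are immediate from the definition.

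We check that all the premises of our derivation are slashed. This is clear for the true sentences $\exists\bar x(t=u)$, and for the basic axioms, which are boxed universal Horn sentences true in $\M$. Each $E_i\to F_i$ is slashed, because it is boxed and $E_i$ is not. The remaining members of $T_0$ are universal closures of implications and are boxed. So it suffices to show, for arbitrary parameters, that the conclusion of each is slashed whenever its premise is.

For an induction axiom, suppose that $B(0)\land\forall x(B(x)\to B(x+1))$ is slashed. Then every $B(m)$ is slashed, by definability and induction in $\M$. Also $\forall xB$ is boxed, so it is slashed.

For an instance of $\MP$, suppose that $\forall x(B\lor\lnot B)\land\lnot\lnot\exists xB$ is slashed. If no $B(m)$ were slashed, then every $\lnot B(m)$ would be slashed, and hence boxed. As $\lnot\lnot\exists xB$ is boxed, this would contradict \eqref{eq:omega}. So $\exists xB$ is slashed.

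It follows that $\bigvee_{i>r}E_i$ is slashed. Hence some $E_i$ is boxed, a contradiction.
\end{proof}

The propositional content of this lemma is captured by the following notion.

\begin{defi}\label{d:family}
A \emph{Markov family} is a set $\F$ of pairs $(\Theta,a)$, each consisting of a theory over $P$ and a valuation, such that for all $(\Theta,a)\in\F$:
\begin{enumerate}
\item[(M1)] $a\models\Theta$.
\item[(M2)] If $\alpha=\bigwedge_{i=1}^r(\f_i\to\p_i)$ is true in $a$ and $\alpha\to\bigvee_{i=r+1}^s\f_i\in\Theta$, where $0\le r\le s$, then $\alpha\to\f_i\in\Theta$ for some $i\in\{1,\dots,s\}$.
\item[(M3)] If $\lnot\gamma\to\p\notin\Theta$, then some $(\Theta',b)\in\F$ satisfies $\Theta\cup\{\lnot\gamma\}\subseteq\Theta'$ and $\p\notin\Theta'$.
\end{enumerate}
\end{defi}

By (M1) and the case $r=0$ of (M2), each such theory $\Theta$ is prime.

\begin{prop}\label{p:family}
For every arithmetical substitution $\si$ on $P$, some Markov family contains a pair of the form $(\ker(\si),a)$.
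\end{prop}
\begin{proof}
For a maximal consistent $U\supseteq T$ and a sentence $G$ with $\lnot G\in U$, let
\[
\Theta_{U,G}=\{\f\mid T_U+\lnot G\vdash\si(\f)\},\qquad a_U=\{p\in P\mid\si(p)\in U\}.
\]
Let $\F$ consist of all the pairs $(\Theta_{U,G},a_U)$. As $\HA$ proves every true $\Sigma_1$ sentence, $\ker(\si)=\Theta_{\ThN,\bot}$. By maximality, $a_U\models\f$ iff $\si(\f)\in U$. This gives (M1).

For (M2), apply Lemma~\ref{l:slash} to $A=(G\to\bot)\land\si(\alpha)$, which belongs to $U$. The additional alternative $T_U\vdash A\to G$ is excluded because $U$ is consistent.

For (M3), suppose that $\lnot\gamma\to\p\notin\Theta_{U,G}$, and let $G'=G\lor\si(\gamma)$. Then $T_U+\lnot G'$ extends to a prime theory $V$ of sentences with $\si(\p)\notin V$. We claim that
\[
V\cup\{\lnot R\mid R\text{ is a }\Sigma_1\text{ sentence and }R\notin V\}
\]
is consistent. Otherwise, $\lnot\lnot(R_1\lor\dots\lor R_n)\in V$ for some $\Sigma_1$ sentences $R_i\notin V$. By our assumption on $T$, also $R_1\lor\dots\lor R_n\in V$, contradicting primeness. Extend the displayed set to a maximal consistent set $U'$. Then $U'$ and $V$ contain the same $\Sigma_1$ sentences, so $T_U\subseteq T_{U'}\subseteq V$. Hence $\Theta_{U',G'}$ includes $\Theta_{U,G}\cup\{\lnot\gamma\}$ and omits $\p$.
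\end{proof}

It remains to approximate the members of a Markov family by Markov formulas. Fix a finite set of formulas $\Phi\supseteq P$ that is closed under subformulas. The \emph{type} $\tp(x)$ of a node $x$ is the set of members of $\Phi$ that it forces, and the type of a model is the type of its root.

For a nonempty set $W$ of subsets of $\Phi$ and $v\subseteq P\cap\bigcap W$, let $\ext(v,W)$ be the set $t\subseteq\Phi$ defined recursively as follows. We have $t\cap P=v$ and $\bot\notin t$, conjunctions and disjunctions are evaluated classically, and
\[
\f\to\p\in t\quad\Longleftrightarrow\quad\f\to\p\in\textstyle\bigcap W\ \text{ and }\ (\f\notin t\text{ or }\p\in t).
\]
If $W$ is the set of types of the members of a family of models, then $\ext(v,W)$ is the type of their extension with root valuation $v$. A set $K$ of subsets of $\Phi$ is \emph{$a$-closed} if $\tp(a)\in K$ and, whenever $\tp(a)\in W\subseteq K$, there is some $v$ with $\ext(v,W)\in K$.

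For $t\subseteq\Phi$, let $\nu_t=\bigwedge t\to\bigvee(\Phi\setminus t)$, and let $\kappa_K=\bigwedge\{\nu_t\mid t\subseteq\Phi,\ t\notin K\}$. A model satisfies $\kappa_K$ iff the types of all its nodes belong to $K$. For a theory $\Theta$, put
\[
\Tp(\Theta)=\{\Pi\cap\Phi\mid\Pi\supseteq\Theta\text{ is a prime theory}\}=\{t\subseteq\Phi\mid\nu_t\notin\Theta\}.
\]
Then $\kappa_{\Tp(\Theta)}$ belongs to $\Theta$ and implies every member of $\Theta\cap\Phi$. The next lemma adapts Iemhoff's construction of tight predecessors~\cite{Iem01}.

\begin{lem}\label{l:closed}
If $(\Theta,a)$ satisfies \emph{(M1)} and \emph{(M2)}, then $\Tp(\Theta)$ is $a$-closed.
\end{lem}
\begin{proof}
By (M1), $\tp(a)\in\Tp(\Theta)$. Suppose that $\tp(a)\in W\subseteq\Tp(\Theta)$, and let
\[
I=\textstyle\bigcap W,\qquad\delta=\bigvee(\Phi\setminus I),\qquad\alpha=\bigwedge\{\chi\to\xi\mid\chi\in\Phi\setminus I,\ \xi\in I\}.
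\]
Then $\alpha$ follows from $I$, so $a\models\alpha$. For each $\chi\in\Phi\setminus I$, some prime extension of $\Theta$ includes $I$ and omits $\chi$, so $\alpha\to\chi\notin\Theta$. By (M2), $\alpha\to\delta\notin\Theta$.

Let $\Pi$ be maximal among the theories that include $\Theta\cup\{\alpha\}$ and omit $\delta$. Then $\Pi$ is prime and $\Pi\cap\Phi\subseteq I$. We claim that $\Pi\cap\Phi=\ext(\Pi\cap P,W)$. The only nontrivial point is that $\f\to\p\in\Pi$ whenever $\f\to\p\in I$ and $\f\notin\Pi$. In this case, $\f\to\delta\in\Pi$ by maximality, while $\alpha$ implies $\delta\to(\f\to\p)$. So indeed $\f\to\p\in\Pi$.
\end{proof}

\begin{lem}\label{l:build}
Let $K$ be $a$-closed and let $C$ be a finite set of Markov formulas, each implying $\kappa_K$. Then
\[
[K,a,C]\ =\ \kappa_K\land\bigl(\lnot\hat a\to\textstyle\b\!\!\bigvee C\bigr)
\]
is a Markov formula with base $a$, and it is implied by each member of $C$.
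\end{lem}
\begin{proof}
The one-point model $a$ satisfies $[K,a,C]$. Consider a finite family of models of this formula that includes $a$. As $K$ is $a$-closed, some extension has its type in $K$. Its root does not force $\lnot\hat a$, so it satisfies $[K,a,C]$. This proves $a$-extendibility. Clearly each $\chi\in C$ implies $[K,a,C]$. Hence $[K,a,C]\land\lnot\hat a$ is equivalent to $\bigvee_{\chi\in C}(\chi\land\lnot\hat a)$, and Lemma~\ref{l:basic}(b) applies.
\end{proof}

Let $\E_0=\emptyset$, and let $\E_{n+1}$ consist of $\E_n$ and all the formulas $[K,a,C]$ as in Lemma~\ref{l:build} with $C\subseteq\E_n$. Then $\E(\Phi)=\E_{2^{|P|}}$ is a finite set of Markov formulas, computable from $\Phi$.

\begin{prop}\label{p:approx}
If $(\Theta,a)$ belongs to a Markov family, then $\Theta$ contains a member of $\E(\Phi)$ that implies every formula in $\Theta\cap\Phi$.
\end{prop}
\begin{proof}
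Fix a Markov family $\F$. We prove by induction on $n$ that if $(\Theta,a)\in\F$ and at most $n$ valuations satisfy $\Theta$, then some member of $\Theta\cap\E_n$ implies $\kappa_{\Tp(\Theta)}$. The case $n=0$ is vacuous by (M1).

Let $n>0$ and consider any $(\Theta',b)\in\F$ with $\Theta\cup\{\lnot\hat a\}\subseteq\Theta'$. At most $n-1$ valuations satisfy $\Theta'$, so we may choose a member of $\Theta'\cap\E_{n-1}$ that implies $\kappa_{\Tp(\Theta')}$. It also implies $\kappa_{\Tp(\Theta)}$, because $\Tp(\Theta')\subseteq\Tp(\Theta)$. Let $C\subseteq\E_{n-1}$ be the set of formulas so chosen. Every such $\Theta'$ contains $\bigvee C$, so $\lnot\hat a\to\bigvee C\in\Theta$ by (M3). By Lemma~\ref{l:closed}, the formula $[\Tp(\Theta),a,C]$ is as required.
\end{proof}

\begin{thm}\label{t:exact}
A formula is exact in $T$ iff it is a Markov formula. Hence a finitely presented Heyting algebra embeds into $\mathbf H_T$ iff it is presented by a Markov formula.
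\end{thm}
\begin{proof}
Markov formulas are exact by Proposition~\ref{p:rho}. Conversely, suppose that $\ker(\si)=\{\p\mid\f\vdash\p\}$, and choose $\Phi$ containing $\f$. By Propositions~\ref{p:family} and~\ref{p:approx}, some Markov formula $\chi\in\ker(\si)$ implies $\f$. So $\f$ is equivalent to $\chi$.
\end{proof}

As in~\cite{CM15}, write $\si'\sqsubseteq\si$ if $\ker(\si)\subseteq\ker(\si')$. A set of $T$-unifiers of $\Ga$ is \emph{complete} if each $T$-unifier of $\Ga$ on $P$ lies below one of its members in this preorder. The \emph{exact type} of $T$ is \emph{finitary} if each finite $\Ga$ has a finite complete set and some $\Ga$ requires more than one unifier.

\begin{cor}\label{c:type}
The exact type of $T$ is finitary.
\end{cor}
\begin{proof}
Given $\Ga$, choose $\Phi\supseteq\Ga$. For each $\chi\in\E(\Phi)$ that implies $\bigwedge\Ga$, choose a substitution whose kernel is the set of consequences of $\chi$. These unifiers form a complete set, by Propositions~\ref{p:family} and~\ref{p:approx}. The formula $p\lor q$ requires two unifiers, since kernels are prime and both $p$ and $q$ are exact.
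\end{proof}

\section{Admissible Rules}\label{s:adm}

We now define a calculus for expressions $\Ga\rhd_a\De$, where $\Ga$ and $\De$ are finite sets of formulas over $P$ and $a\subseteq P$. It may be compared with the system for $\IPC$ in~\cite{Iem01}. Its axioms are:
\[
\begin{array}{cll}
\text{(I)}&\Ga\rhd_a\f&\text{if }\Ga\vdash\f;\\[4pt]
\text{(B)}&\f\rhd_a\emptyset&\text{if }a\not\models\f;\\[4pt]
\text{(V)}&\alpha\to\bigvee_{i=r+1}^s\f_i\ \rhd_a\ \alpha\to\f_1,\dots,\alpha\to\f_s\quad
&\text{if }\alpha=\bigwedge_{i=1}^r(\f_i\to\p_i)\text{ and }a\models\alpha.
\end{array}
\]
Its rules are weakening on either side, together with
\[
\frac{\Ga\rhd_a\De,\f\qquad\Ga,\f\rhd_a\De}{\Ga\rhd_a\De}\ \text{(Cut)}
\qquad\qquad
\frac{\Ga,\lnot\gamma\rhd_b\p\quad\text{for all }b\subseteq P}{\Ga\rhd_a\lnot\gamma\to\p}\ \text{(N)}.
\]
Thus (V) restricts the Visser rules by a classical side condition, while (N) allows admissible inferences to be made under a negated hypothesis.

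\begin{thm}\label{t:adm}
For a clause $\Ga\imp\De$ over $P$ and any $\Phi\supseteq\Ga$ as above, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Ga\imp\De$ is $T$-admissible.
\item[(ii)] Every Markov formula that implies $\bigwedge\Ga$ implies a member of $\De$.
\item[(iii)] Every formula in $\E(\Phi)$ that implies $\bigwedge\Ga$ implies a member of $\De$.
\item[(iv)] $\Ga\rhd_a\De$ is derivable for every $a\subseteq P$.
\end{enumerate}
In particular, $\HA+\MP$ and $\HA+\MP_{\mathrm{PR}}$ have the same admissible clauses.
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) follows from Theorem~\ref{t:exact}, and (ii)$\Rightarrow$(iii) is immediate. For the other implications, take a set of formulas $\Theta$ and a valuation $a$. Call $(\Theta,a)$ \emph{saturated} if $\De'$ meets $\Theta$ whenever $\Ga'\rhd_a\De'$ is derivable and $\Ga'\subseteq\Theta$.

(iv)$\Rightarrow$(i) All members of a Markov family are saturated. This follows by induction on derivations, simultaneously for all members, using (M1) for (B), (M2) for (V), and (M3) for (N). Now apply Proposition~\ref{p:family}.

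(iii)$\Rightarrow$(iv) Suppose that $\Lambda$ and $\Xi$ are sets of formulas such that no $\Ga'\rhd_a\De'$ with $\Ga'\subseteq\Lambda$ and $\De'\subseteq\Xi$ is derivable. Extend $(\Lambda,\Xi)$ to a maximal pair with this property. By (I), weakening, and (Cut), the maximal pair partitions the set of formulas. Hence there is a saturated $(\Theta,a)$ with $\Lambda\subseteq\Theta$ and $\Xi\cap\Theta=\emptyset$.

We claim that the saturated pairs form a Markov family. Their first components are theories by (I), and (M1) and (M2) follow from (B) and (V). For (M3), let $(\Theta,a)$ be saturated, and suppose that $\p\in\Theta'$ for every saturated $(\Theta',b)$ with $\Theta\cup\{\lnot\gamma\}\subseteq\Theta'$. There are finitely many valuations, so the previous paragraph and weakening give a finite $\Ga'\subseteq\Theta$ such that $\Ga',\lnot\gamma\rhd_b\p$ is derivable for all $b$. By (N), $\lnot\gamma\to\p\in\Theta$.

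If $\Ga\rhd_a\De$ is not derivable, then some saturated $(\Theta,a)$ satisfies $\Ga\subseteq\Theta$ and $\De\cap\Theta=\emptyset$. Proposition~\ref{p:approx} then provides a counterexample to (iii).
\end{proof}

Condition (iii) already gives a decision procedure. To determine the complexity, we build a single Markov formula along a small countermodel.

\begin{thm}\label{t:complexity}
Admissibility in $T$ is $\mathsf{coNEXP}$-complete, both for rules and for clauses.
\end{thm}
\begin{proof}
For the upper bound, let $\Phi$ be the set of subformulas of $\Ga\cup\De$, let $P$ be its set of variables, and let $n=|\Phi|$. A \emph{certificate} is a model $M$ with root $x_0$ and at most $(n+1)^{n+1}$ nodes, together with a valuation $a_x$ and an $a_x$-closed set $K_x$ for each node $x$, such that
\begin{enumerate}
\item[(1)] $\tp(x)\in K_x$ and $\tp(x)\subseteq\tp(a_x)$ for all $x$;
\item[(2)] $K_y\subseteq K_x$ whenever $x\le y$;
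\item[(3)] $\Ga\subseteq\bigcap K_{x_0}$ and $\De\cap\tp(x_0)=\emptyset$.
\end{enumerate}
A certificate has exponential size and can be checked in exponential time. To test whether $K$ is $a$-closed, note that $\ext(v,W)$ depends only on $v$ and $I=\bigcap W$. Given that $\tp(a)\in K$, the relevant sets $I$ are those $I\subseteq\tp(a)$ that equal the intersection of their supersets in $K$. So it suffices to show that a certificate exists iff $\Ga\imp\De$ is not $T$-admissible.

Suppose that a certificate is given. Using Lemma~\ref{l:build} and (2), define Markov formulas from the leaves downwards by
\[
\chi_x=[K_x,a_x,\{\chi_y\mid y\text{ is a child of }x\}].
\]
Form $M^+$ by adding a new $a_x$-leaf immediately above each node $x$. By (1), $M^+$ is a model and the types of the old nodes are unchanged. We show by induction that each old node $x$ forces $\chi_x$ in $M^+$. Its old children $y$ force $\chi_y$ and hence $\chi_x$, and its new child also forces $\chi_x$. Since $\tp(x)\in K_x$ and $x$ does not force $\lnot\hat a_x$, the node $x$ forces $\chi_x$ too. By (3), $\chi_{x_0}$ therefore implies $\bigwedge\Ga$ but no member of $\De$. So the clause is not admissible.

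Conversely, suppose that the clause is not admissible. By Proposition~\ref{p:family}, some member $(\Theta,a)$ of a Markov family $\F$ satisfies $\Ga\subseteq\Theta$ and $\De\cap\Theta=\emptyset$. We construct a tree whose nodes $x$ are labelled by pairs $(\Theta_x,a_x)\in\F$ and sets $t_x\in\Tp(\Theta_x)$ with $a_x\models t_x$. Label the root by $(\Theta,a)$ and $\Theta\cap\Phi$, recalling that $\Theta$ is prime.

Given a node $x$, consider each $\f\to\p\in\Phi\setminus t_x$ with $\f\notin t_x$. Choose $t\in\Tp(\Theta_x)$ such that $t_x\cup\{\f\}\subseteq t$ and $\p\notin t$. The formula $\lnot\lnot\bigwedge t\to\nu_t$ is equivalent to $\nu_t$, so it does not belong to $\Theta_x$. By (M3) and (M1), there is $(\Theta',b)\in\F$ with $\Theta_x\subseteq\Theta'$, $t\in\Tp(\Theta')$, and $b\models t$. Give $x$ a child labelled by $(\Theta',b)$ and $t$.

Each node has at most $n$ children and the sets $t_x$ increase strictly along branches, so the size bound holds. Give $x$ the valuation $t_x\cap P$. Induction on formulas shows that $\tp(x)=t_x$. Putting $K_x=\Tp(\Theta_x)$ and using Lemma~\ref{l:closed}, we obtain a certificate.

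For the lower bound, we reduce from admissibility of rules in $\IPC$, which is $\mathsf{coNEXP}$-hard~\cite{Jer07}. Let $\f\imp\p$ be a rule over $P$ and let $f$ be a new variable. Write $\xi^f$ for the result of replacing $\bot$ by $f$ in $\xi$, and let $\beta=\lnot\lnot f\land\bigwedge_{p\in P}(f\to p)$. We claim that
\[
\f\imp\p\text{ is admissible in }\IPC\quad\Longleftrightarrow\quad\beta\land\f^f\imp\p^f\text{ is $T$-admissible}.
\]
In a model $N\models\beta$, nodes forcing $f$ force every $\xi^f$. If $N\not\models f$, let $N^-$ be the model over $P$ formed by the nodes not forcing $f$. Then $N\models\xi^f$ iff $N^-\models\xi$. Moreover, every model over $P$ has the form $N^-$.

Suppose that an extendible $\chi$ implies $\f$ but not $\p$. By these observations, $\beta\land\chi^f$ is extendible and implies $\beta\land\f^f$ but not $\p^f$. It is a Markov formula by Lemma~\ref{l:basic}(a).

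Conversely, suppose that a Markov formula $\chi$ implies $\beta\land\f^f$ but not $\p^f$. All leaves of its models have valuation $P\cup\{f\}$. This valuation is therefore its base, and so $\chi$ is extendible. Take types with respect to $P$ and the subformulas of $\f$ and $\p$, and let $K$ be the set of types of the models $N^-$ with $N\models\chi$ and $N\not\models f$. All these models $N^-$ satisfy $\kappa_K$. For each nonempty $W\subseteq K$, some $\ext(v,W)$ belongs to $K$. Hence $\kappa_K$ is extendible and implies $\f$ but not $\p$.

The claim now follows from Theorems~\ref{t:ghi}(b) and~\ref{t:adm}.
\end{proof}

\section{Case Studies}\label{s:cases}

Since extendible formulas are Markov formulas, every $T$-admissible rule is admissible in $\IPC$, and hence in $\HA$~\cite{Vis99}. The examples below, summarized in Table~\ref{tab}, show that the $T$-admissible rules lie strictly between the derivable and the admissible rules of $\IPC$.

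\begin{exa}[Harrop's Rule]
The formula $\lnot\lnot(p\lor q)\to p\lor q$ is a Markov formula with base $a=\emptyset$. Indeed, it is $a$-extendible, and its conjunction with $\lnot\hat a$ is equivalent to $p\lor q$. It implies neither $\lnot\lnot(p\lor q)\to p$ nor $\lnot\lnot(p\lor q)\to q$, and hence, being exact, does not imply their disjunction. We recover the failure in $T$ of the rule
\[
\lnot p\to q\lor r\ \imp\ (\lnot p\to q)\lor(\lnot p\to r).
\]
As this rule is admissible in $\IPC$, the formula above is exact in $T$ but not projective.
\end{exa}

\begin{exa}[Mints' Rule]
Consider the rule
\[
(p\to q)\to p\lor r\ \imp\ ((p\to q)\to p)\lor((p\to q)\to r).
\]
Let $a=\{p\}$, $b=\{p,q\}$, and $c=\{r\}$. Then $\lnot\hat a\to\hat b\lor\hat c$ is a Markov formula with base $a$ that implies the premise. The extension of $a,b,c$ satisfies this formula and refutes the conclusion. So the rule is not $T$-admissible. It becomes $T$-admissible when the premise $\lnot\lnot(p\to q)$ is added: use (V) for the valuations satisfying $p\to q$ and (B) for the others.
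\end{exa}

\begin{exa}[Scott's Rule]
The rule
\[
(\lnot\lnot p\to p)\to p\lor\lnot p\ \imp\ \lnot p\lor\lnot\lnot p
\]
is not derivable in $\IPC$, but it is $T$-admissible. Let $\chi$ be a Markov formula with base $a$ that implies the premise. If some valuation $b\models\chi$ disagreed with $a$ on $p$, then an extension of $a,b$ would satisfy $\chi$ and refute the premise. So all valuations satisfying $\chi$ agree on $p$, and $\chi$ implies $\lnot p$ or $\lnot\lnot p$.
\end{exa}

\begin{exa}[Three Alternatives]\label{e:three}
Let $\delta=p_1\lor p_2\lor p_3$ and
\[
\f=\lnot\lnot\delta\land\bigwedge_{i<j}\Bigl(\lnot(p_i\land p_j)\land\bigl(\lnot\lnot(p_i\lor p_j)\to p_i\lor p_j\bigr)\Bigr).
\]
Arguing as in the previous example, all valuations satisfying a Markov formula $\chi\vdash\f$ contain the same $p_i$. Then $\chi\vdash\lnot\lnot p_i$, and so $\chi\vdash\delta$. Hence $\f\imp\delta$ is $T$-admissible. By (I), (Cut), and (N), so is
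\[
\lnot q\to\f\ \imp\ \lnot q\to\delta.
\]
This last rule is not derivable, as the extension of $\{p_1\},\{p_2\},\{p_3\}$ shows. Its premise is therefore not exact, although it is $a$-extendible for every $a$ containing $q$. So condition (ii) of Definition~\ref{d:markov} is essential: joining models together with the standard model does not account for all the admissible rules.
\end{exa}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Rule&Admissible in $\HA$&Admissible in $\HA+\MP$\\
\hline\hline
Harrop's Rule&Yes&No\\
Mints' Rule&Yes&No\\
Mints' Rule with $\lnot\lnot(p\to q)$&Yes&Yes\\
Scott's Rule&Yes&Yes\\
Three Alternatives&Yes&Yes\\
\hline
\end{tabular}
\caption{Admissibility with and without Markov's principle}
\label{tab}
\end{table}

\section{Concluding Remarks}\label{s:concl}

We have characterized the exact formulas of arithmetic with Markov's principle and used them to axiomatize and decide its admissible clauses. In particular, the universal theory of its Lindenbaum algebra is decidable.

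Several questions remain. The problem in~\cite{BV06} also asks for the admissible rules of $\HA+\ECT$. Our method does not apply there, since Lemma~\ref{l:local} uses Kripke models with classical leaves. We have also not described the finitely generated subalgebras of $\mathbf H_T$ that fail to be finitely presented. Proposition~\ref{p:family} gives a necessary condition, but our construction of unifiers starts from a single formula.

Finally, the calculus of Section~\ref{s:adm} uses valuations as indices. An ordinary basis is provided by the rules that pass from a formula $\f$ to the disjunction of the members of $\E(\Phi)$ implying $\f$, where $\Phi$ is its set of subformulas. It would be interesting to find an ordinary basis as simple in form as the Visser rules.

\end{document}
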